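\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ad}{\operatorname{ad}}
\numberwithin{equation}{section}

\begin{document}

\title{The Exact Markov Convexity of Nilpotent Groups and Sharp Nonembeddability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a graded nilpotent Lie group with nonzero horizontal layer, and let $\ell$ be the largest integer such that $\ad_X^{\ell-1}Y\neq0$ for some horizontal $X,Y$. We prove that $G$ is Markov $p$-convex if and only if $p\geq2\ell$. This settles two conjectures of Gartland, one positively and one negatively; for instance, there are Markov $6$-convex Carnot groups of every step. The same threshold holds for all infinite groups of polynomial growth, and for $1<p<2\ell$ the Markov $p$-convexity constant of their $R$-balls is comparable to $(\log R)^{1/p-1/(2\ell)}$. We also show that $R$-balls in a nilpotent lattice incur distortion $\gtrsim(\log R)^{1/(2s)}$ in any graded group of smaller step $s$. For lattices in Carnot groups, this bound is attained for every such $s$.
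\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
One goal of the Ribe program is to describe uniform convexity of Banach spaces in terms of distances alone. This was achieved by Lee--Naor--Peres \cite{LNP} and Mendel--Naor \cite{MN}: a Banach space has an equivalent norm with modulus of convexity of power type $p$ exactly when it has the following property.

\begin{definition}
For a Markov chain $(Z_t)_{t\in\Z}$ on a state space $\Omega$, let $\tilde Z(t_0)$ be a copy of the chain that coincides with $Z$ up to time $t_0$ and runs independently afterwards. For a metric space $(M,d)$ and $p>0$, let $\Pi_p(M)$ be the infimum of those $\Pi$ for which
\begin{equation}\label{eq:def}
\sum_{k\geq0}\sum_{t\in\Z}2^{-kp}\,\E\, d\big(f(Z_t),f(\tilde Z_t(t-2^k))\big)^p\leq\Pi^p\sum_{t\in\Z}\E\, d\big(f(Z_{t-1}),f(Z_t)\big)^p
\end{equation}
for all such chains and all $f:\Omega\to M$. If $\Pi_p(M)<\infty$, then $M$ is \emph{Markov $p$-convex}.
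\end{definition}

Write $c_H(M)$ for the infimal biLipschitz distortion of a map from $M$ into $H$. Then $\Pi_p(M)\leq c_H(M)\Pi_p(H)$. Markov convexity also passes to Lipschitz subquotients, that is, to Lipschitz quotients of subsets \cite[Proposition 4.1]{MN}.

Li proved that graded nilpotent groups are Markov $p$-convex for some $p$ \cite{Li1}, and that the threshold for the Heisenberg group is $4$ \cite{Li2}. The closest earlier work is that of Gartland. Here $B_M(R)$ denotes the set of points of $M$ within distance $R$ of the identity.

\begin{theorem}[\cite{Gar}]\label{thm:Gar}
A graded nilpotent Lie group $G$ of step $r$ is Markov $p$-convex for $p\geq2r$. Suppose that $G$ is Carnot and has the model filiform group of step $r$ as a graded subquotient. Then $G$ is not Markov $p$-convex for $p<2r$. Moreover, for a lattice $\Gamma\leq G$ and a graded nilpotent group $H$ of step $s<r$,
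$$\Pi_p(B_\Gamma(R))\gtrsim\frac{(\log R)^{\frac1p-\frac1{2r}}}{(\log\log R)^{\frac1p+\frac1{2r}}},\qquad c_H(B_\Gamma(R))\gtrsim\frac{(\log R)^{\frac1{2s}-\frac1{2r}}}{(\log\log R)^{\frac1{2s}+\frac1{2r}}}.$$
\end{theorem}

Gartland made two conjectures. The first is that the threshold is $2r$ for every Carnot group of step $r$. The second is that a graded group has the same range of exponents as its largest Carnot subgroup. He also suggested that the last estimate is not sharp. For Euclidean targets this is known. Ryoo \cite{Ry2}, extending \cite{ANT,LN}, proved the lower bound $\sqrt{\log R}$ for all groups of polynomial growth that are not virtually abelian. Matching embeddings into bounded dimension are due to Tao \cite{Tao} for the Heisenberg group and to Ryoo \cite{Ry1} for Carnot groups.

\subsection{Summary of Results}
The threshold turns out to depend on the following quantity rather than on the step.

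\begin{definition}
For a graded nilpotent group $G$ with Lie algebra $\g_1\oplus\dots\oplus\g_r$ and $\g_1\neq0$, set
$$\ell(G):=\max\{j\geq1:\ad_X^{j-1}Y\neq0\text{ for some }X,Y\in\g_1\}.$$
For a nontrivial simply connected nilpotent Lie group with a Riemannian metric, $\ell(G)$ is computed in the associated Carnot algebra (Section \ref{ss:groups}).
\end{definition}

\begin{theorem}\label{thm:A}
A graded nilpotent Lie group $G$ with $\g_1\neq0$, equipped with a left invariant homogeneous metric, is Markov $p$-convex if and only if $p\geq2\ell(G)$.
\end{theorem}

Since $\ell(G)$ depends only on the subalgebra generated by $\g_1$, this proves Gartland's second conjecture. (For the degenerate case $\g_1=0$, see Remark \ref{rem:deg}.) The first conjecture holds for $G$ exactly when $\ell(G)=r$. This includes all groups with a filiform subquotient of step $r$, but it fails in general.

\begin{proposition}\label{prop:ex}
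The pairs $(\ell,r)$ realized by Carnot groups are $(1,1)$, $(2,2)$, and all pairs with $3\leq\ell\leq r$. In particular, for every $r\geq4$ there is a Carnot group of step $r$ that is Markov $6$-convex.
\end{proposition}

A \emph{net} is a subset that is coarsely dense and whose distinct points are at distance bounded below. The next theorem gives the exact growth of the constants of balls, with no hypothesis on subquotients or on the existence of a grading.

\begin{theorem}\label{thm:B}
Let $M$ be a net in a group $G$ as in Theorem \ref{thm:A}, or in a nontrivial simply connected nilpotent Lie group $G$ with a left invariant Riemannian metric. Put $\ell=\ell(G)$. Then $M$ is Markov $p$-convex if and only if $p\geq2\ell$. For $1<p\leq2\ell$ and all large $R$,
$$\Pi_p(B_M(R))\asymp(\log R)^{\frac1p-\frac1{2\ell}}.$$
\end{theorem}

Theorems \ref{thm:A} and \ref{thm:B} follow by combining Theorems \ref{thm:upper} and \ref{thm:lower}. Our last main result concerns distortion.

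\begin{theorem}\label{thm:C}
Let $M$ be a net in a simply connected nilpotent Lie group $G$ of step $r$ with a left invariant Riemannian metric, and let $1\leq s<r$. For all large $R$:
\begin{enumerate}
\item every graded nilpotent group $H$ of step $s$ satisfies $c_H(B_M(R))\gtrsim(\log R)^{1/(2s)}$;
\item if $G$ is Carnot, there is a Carnot group $H$ of step $s$, depending only on $G$ and $s$, with $c_H(B_M(R))\lesssim(\log R)^{1/(2s)}$.
\end{enumerate}
\end{theorem}

The case $s=1$ is contained in \cite{Ry2,Tao,Ry1}. We do not prove (2) for groups $G$ that are not Carnot.

\begin{corollary}
Let $\Gamma$ be an infinite finitely generated group of polynomial growth with a word metric. Let $G$ be the Malcev completion of a torsion-free nilpotent subgroup $\Gamma_0$ of finite index. Then Theorems \ref{thm:B} and \ref{thm:C} hold with $M=\Gamma$.
\end{corollary}

\begin{proof}
The subgroup $\Gamma_0$ exists by \cite{Gro}, and it is a cocompact lattice in $G$ \cite{Rag}. Write $\Gamma=\bigsqcup_i\Gamma_0c_i$, and choose $g_i\in G$ in distinct right cosets of $\Gamma_0$. The map $\gamma c_i\mapsto\gamma g_i$ is a bijective quasi-isometry onto a net, hence biLipschitz.
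\end{proof}

\begin{corollary}
Let $G,M$ be as in Theorem \ref{thm:B} and let $H$ be as in Theorem \ref{thm:A}, with $\ell(H)<\ell(G)$. Whatever the step of $H$, the space $M$ is not a Lipschitz subquotient of $H$, and $c_H(B_M(R))\gtrsim(\log R)^{\frac1{2\ell(H)}-\frac1{2\ell(G)}}$.
\end{corollary}

\begin{proof}
Compare Theorems \ref{thm:A} and \ref{thm:B} at $p=2\ell(H)$.
\end{proof}

\section{Discussion of Proof Methods}

\subsection{Discussion of Proof of Theorems \ref{thm:A} and \ref{thm:B}}
Perturb a horizontal segment of direction $X$ by an amount $\omega$. This costs energy $\omega^2$. In a frame moving along the segment, the perturbation lies in the first $\ell$ layers. Terms of order $b$ in the perturbation therefore reach only layer $b\ell$, and the endpoint moves a distance $O(\omega^{1/\ell})$. To justify this for rough paths we measure $\omega$ in $q$-variation with $q<2$, and bound iterated integrals by Young's inequality as in \cite{Ly}. The energy losses then telescope over scales, as they do in \cite{MN}. We do not construct a convex quasi-norm as in \cite{Li2,Gar}. We prove instead a deterministic inequality for sequences, related to the $\beta$-number estimates of \cite{Li3}.

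For the lower bound, we take from \cite{Gar} the idea of adding perturbations with random signs at many scales and controlling the energy by Khintchine's inequality. We detect separation by flipping one sign and differentiating the endpoint map. This needs neither a filiform subquotient nor gaps between the scales.

\subsection{Discussion of Proof of Theorem \ref{thm:C}}
As in coarse differentiation \cite{Li1}, we find a place where a Lipschitz map nearly respects a commutator of length $r$. Such a commutator is trivial in the target. The sharp rate comes from a square function estimate, which is an $L^2$ form of the Dorronsoro theorems in \cite{FO,Ry2}. For the embedding, we take the jet of a multiscale sum of bumps in the style of Assouad \cite{Ass}. Following Tao \cite{Tao}, each scale is made orthogonal to the coarser ones. We need orthogonality only at the centers of the bumps, so no Nash--Moser iteration is required.

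\section{Preliminaries}
Implicit constants may depend on the groups, metrics and nets under discussion and on $p$.

\subsection{Nilpotent Groups, Metrics, and Rescaling}\label{ss:groups}
We identify a simply connected nilpotent group $G$ with its Lie algebra $\g$ by the exponential map. Thus $0$ is the identity and $x^{-1}=-x$. We treat two cases together.
\begin{itemize}
\item[(H)] The algebra $\g=\g_1\oplus\dots\oplus\g_r$ is \emph{graded of step $r$}: $[\g_i,\g_j]\subseteq\g_{i+j}$ and $\g_r\neq0$. The metric $d$ is left invariant, induces the usual topology, and is homogeneous under the dilations below. The set $M$ is $G$ or a net. The group is \emph{Carnot} if $\g_1$ generates $\g$.
\item[(R)] The algebra $\g$ has step $r$ and lower central series $\g^{(i)}$, and $\g_i$ is a complement of $\g^{(i+1)}$ in $\g^{(i)}$. The metric $d$ is left invariant and Riemannian, and $M$ is a net.
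\end{itemize}
Let $x_i$ be the $\g_i$-component of $x$, and let $\pi(x)=x_1$. The map $\pi$ is a homomorphism to $(\g_1,+)$. Fix a Euclidean norm making the layers orthogonal, and set
$$\delta_\lambda x=\sum_i\lambda^ix_i,\qquad N(x)=\max_i|x_i|^{1/i}.$$
Note that $N(x+y)\leq N(x)+N(y)$. We have
\begin{equation}\label{eq:gauge}
d(0,x)\lesssim N(x)\qquad\text{and}\qquad N(x)\lesssim d(0,x),
\end{equation}
where in case (R) the second inequality requires one of its sides to be bounded below by a positive constant. In case (H) this follows from compactness. In case (R) it follows from Guivarc'h's theorem that $1+d(0,x)\asymp1+N(x)$ (\cite{Gui}; see \cite[Section 2]{Bre}). When $M$ is a net, $\rho:G\to M$ denotes a Borel nearest point map. It moves points a bounded distance.

Put $[x,y]_\lambda=\delta_\lambda^{-1}[\delta_\lambda x,\delta_\lambda y]$, and let $*_\lambda$ be the corresponding group law. Then $\delta_\lambda^{-1}(xy)=\delta_\lambda^{-1}x*_\lambda\delta_\lambda^{-1}y$. There is a graded bracket $[\cdot,\cdot]_\infty$ with
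$$[\cdot,\cdot]_\lambda=[\cdot,\cdot]_\infty+O(\varepsilon_\lambda).$$
In case (H) it is the original bracket and $\varepsilon_\lambda=0$. In case (R) it is the bracket of the associated Carnot algebra, $\varepsilon_\lambda=1/\lambda$, and we only consider $\lambda\gtrsim1$. From now on $\ad$ and $\ell=\ell(G)$ refer to $[\cdot,\cdot]_\infty$.

\subsection{Endpoint Maps}
For bounded measurable $u:[0,1]\to\g$ and $\lambda\leq\infty$, let $\gamma$ solve $\gamma(0)=0$ and $\gamma^{-1}\dot\gamma=u$ in $(\g,*_\lambda)$. Set $\cE_\lambda(u)=\gamma(1)$. The Chen--Strichartz formula \cite{Str} states that
\begin{equation}\label{eq:CS}
\cE_\lambda(u)=\int_0^1u+\sum_{b=2}^r\int_{0<\tau_1<\dots<\tau_b<1}L_b(u(\tau_1),\dots,u(\tau_b))\,d\tau,
\end{equation}
where $L_b$ is a universal multilinear Lie polynomial, evaluated with $[\cdot,\cdot]_\lambda$. Hence $\cE_\infty$ is a continuous polynomial map on $L^1$. On bounded sets, $\cE_\lambda$ and $*_\lambda$ differ from $\cE_\infty$ and $*_\infty$ by $O(\varepsilon_\lambda)$.

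We use the standard variation of constants formula
\begin{equation}\label{eq:frame}
(-X)*_\infty\cE_\infty(X+h)=\cE_\infty(\tilde h),\qquad\tilde h(\tau):=e^{(\tau-1)\ad_X}h(\tau).
\end{equation}
To verify it, let $\gamma$ be driven by $X+h$. The curve $(-X)*_\infty\gamma(\tau)*_\infty((1-\tau)X)$ starts at $0$ and is driven by $\tilde h$.

\subsection{Variation and Convexity Inequalities}
For a function $w$ on $[0,1]$, let $V_q(w)=\sup(\sum_i|w(\tau_i)-w(\tau_{i-1})|^q)^{1/q}$, the supremum being over partitions. For $1<q<2$ and Lipschitz $f,g$, Young's inequality \cite{You} gives
$$V_q\Big(\int_0^{\cdot}f\,dg\Big)\lesssim_q(|f(0)|+V_q(f))V_q(g).$$
Multiplication by a fixed polynomial is bounded for the norm $|f(0)|+V_q(f)$. So by induction, for fixed polynomials $P_i$ and any coordinates $w^{a_i}$ of a Lipschitz path $w$,
\begin{equation}\label{eq:young}
\Big|\int_{0<\tau_1<\dots<\tau_b<1}\prod_{i=1}^bP_i(\tau_i)\,dw^{a_i}(\tau_i)\Big|\lesssim V_q(w)^b.
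\end{equation}
For $p>1$, the Hessian of $|x|^p$ is at least $p\min(1,p-1)|x|^{p-2}$. Taylor's formula then gives
\begin{equation}\label{eq:convex}
|X+h|^p-|X|^p-p|X|^{p-2}\langle X,h\rangle\gtrsim(|X|+|h|)^{p-2}|h|^2.
\end{equation}

\subsection{Carnot Groups with Small $\ell$}
\begin{proof}[Proof of Proposition \ref{prop:ex}]
If $\ell=1$, the group is abelian. If $\ell=2$, then $[X,[Y,Z]]$ is alternating on $\g_1$. The Jacobi identity then gives $3[X,[Y,Z]]=0$, so $r=2$.

Let $r\geq3$, and let $\Lambda$ be the exterior algebra of $\R^{r-1}$. Let $\g$ be the Lie algebra generated by the matrices
$$X(a,c)=\begin{pmatrix}a&c\\0&0\end{pmatrix},\qquad a\in\Lambda^1,\ c\in\R.$$
A product $X(a_1,c_1)\cdots X(a_j,c_j)$ has first row $(a_1\cdots a_j,\ a_1\cdots a_{j-1}c_j)\in\Lambda^j\times\Lambda^{j-1}$ and second row zero. So $\g$ is stratified of step at most $r$. Applying $\ad_{X(a_{r-1},0)},\dots,\ad_{X(a_1,0)}$ to $X(0,1)$ produces the entry $a_1\cdots a_{r-1}$, so the step equals $r$.

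For horizontal $X,Y$ we have $\ad_X^3Y=X^3Y-3X^2YX+3XYX^2-YX^3$. In each term, $X$ occurs at least twice among the first three factors. Thus each term vanishes. On the other hand, $\ad_{X(a,1)}^2X(b,0)$ has upper right entry $-3ab$. Therefore $\ell=3$. A direct product with the model filiform group of step $j$, where $3\leq j\leq r$, has step $r$ and $\ell=j$.
\end{proof}

\section{Upper Bound on Markov Convexity}
Throughout this section, $p>1$ and $q=\min(p,3/2)$.

\subsection{Nearly Straight Paths}
\begin{lemma}\label{lem:straight}
Let $X\in\g_1$ and let $v:[0,1]\to\g_1$ be a step function. Put $\omega=V_q(\int_0^\cdot(v-X))$ and $y=(-X)*_\infty\cE_\infty(v)$. For every real $L\geq\ell$,
$$N(y)\lesssim(|X|+\omega)^{1-1/L}\omega^{1/L}.$$
If $|X|+\omega\lesssim1$, then also $|y|\lesssim\omega$.
\end{lemma}

\begin{proof}
Let $h=v-X$. Since $\ad_X^\ell$ vanishes on $\g_1$, \eqref{eq:frame} gives $y=\cE_\infty(\tilde h)$ with
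$$\tilde h(\tau)=\sum_{j=0}^{\ell-1}\frac{(\tau-1)^j}{j!}\ad_X^jh(\tau).$$
Substitute this into \eqref{eq:CS}. A term of order $b$ with exponents $j_1,\dots,j_b\in\{0,\dots,\ell-1\}$ lies in layer $i=b+\sum j_a$. Hence $b\leq i\leq b\ell$. In coordinates, such a term is a combination of integrals of the form \eqref{eq:young}, with coefficients $O(|X|^{i-b})$. Thus
$$|y_i|\lesssim\sum_{i/\ell\leq b\leq i}|X|^{i-b}\omega^b.$$
Both claims follow, since $b\geq i/L$ and $b\geq1$ in this sum.
\end{proof}

Let $E_j$ be the operator of averaging over the dyadic subintervals of $[0,1]$ of length $2^{-j}$.

\begin{lemma}\label{lem:energy}
Let $v:[0,1]\to\g_1$ satisfy $v=E_kv$. Put $X=E_0v$ and $\omega=V_q(\int_0^\cdot(v-X))$. Then
\begin{align}
\omega&\lesssim\sum_{j=1}^k2^{-j(1-1/q)}\|E_jv-E_{j-1}v\|_q,\label{eq:var}\\
(|X|+\omega)^{p-2}\omega^2&\lesssim\sum_{j=1}^k2^{-j(q-1)/2}\big(\|E_jv\|_p^p-|X|^p\big),\label{eq:energy}
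\end{align}
where the left side of \eqref{eq:energy} is read as $0$ if $\omega=0$.
\end{lemma}

\begin{proof}
Let $h_j=E_jv-E_{j-1}v$ and $w_j=\int_0^\cdot h_j$. The function $w_j$ vanishes at the endpoints of the dyadic intervals $I$ of length $2^{1-j}$. So adding these endpoints to a partition reduces the sum defining $V_q(w_j)^q$ by a factor of at most $2^{q-1}$. Hence
$$V_q(w_j)^q\lesssim\sum_I\Big(\int_I|h_j|\Big)^q\lesssim2^{-j(q-1)}\|h_j\|_q^q.$$
The triangle inequality gives \eqref{eq:var}.

Let $\Phi(t)=(|X|+t)^{p-2}t^2$ and $\Phi(0)=0$. The quantity $t\Phi'(t)/\Phi(t)$ lies between $p$ and $2$. So $\Phi(t)/t^q$ is nondecreasing and $\Phi(2t)\lesssim\Phi(t)$. Put $a_j=\|E_jv-X\|_q$. The set where $|E_jv-X|\geq a_j/2$ carries at least half of $\int|E_jv-X|^q$. Together with \eqref{eq:convex} and $\int(E_jv-X)=0$, this gives
$$\|E_jv\|_p^p-|X|^p\gtrsim\int_0^1\Phi(|E_jv-X|)\gtrsim\Phi(a_j).$$
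Since $\|h_j\|_q\leq2a_j$, \eqref{eq:var} implies that $a_j\gtrsim2^{j(1-1/q)/2}\omega$ for some $j$. For this $j$ we have $\Phi(a_j)\gtrsim2^{j(q-1)/2}\Phi(\omega)$, which proves \eqref{eq:energy}.
\end{proof}

The next lemma lets us discard the nonhorizontal part of each step of a sequence.

\begin{lemma}\label{lem:drop}
Let $g_1,\dots,g_n\in G$ and $A>0$ satisfy $\sum_iN(g_i)^p\lesssim nA^p$. Put $\lambda=nA$, and in case (R) assume $\lambda\gtrsim n^{1-1/p}$. Let $v=\pi(g_i)/A$ on $[\frac{i-1}n,\frac in)$. Then $\|v\|_1\lesssim1$ and
$$\delta_\lambda^{-1}(g_1\cdots g_n)=\cE_\infty(v)+O(n^{1/p-1}).$$
\end{lemma}

\begin{proof}
Let $u=n\delta_\lambda^{-1}g_i$ on $[\frac{i-1}n,\frac in)$. Then $\pi u=v$, and the left side equals $\cE_\lambda(u)$. The numbers $\theta_i=N(g_i)/\lambda$ satisfy $\sum\theta_i\lesssim1$ and $\max\theta_i\lesssim n^{1/p-1}$. So $\|v\|_1\lesssim1$ and $\|u-v\|_1\lesssim\sum\theta_i^2\lesssim n^{1/p-1}$. Also $\varepsilon_\lambda\lesssim n^{1/p-1}$. Now apply \eqref{eq:CS}.
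\end{proof}

\subsection{Predicting a Sequence from its Past}
For a sequence $(z_t)_{t\in\Z}$ in $M$ and $k\geq1$, define
$$\hat z_{t,k}=z_{t-2^k}\cdot\big(2\pi(z_{t-2^k}^{-1}z_{t-2^{k-1}})\big),\qquad\beta_k(t)=2^{-k}d(z_t,\hat z_{t,k}).$$
The prediction $\hat z_{t,k}\in G$ uses the sequence only up to time $t-2^{k-1}$.

\begin{proposition}\label{prop:beta}
Let $S=\sum_td(z_{t-1},z_t)^p$. For every $m\geq1$,
$$\sum_{k=1}^m\sum_{t\in\Z}\beta_k(t)^p\lesssim m^{\max(1-\frac p{2\ell},\,0)}S.$$
\end{proposition}

\begin{proof}
Assume $S<\infty$, and put $L=\max(\ell,p/2)$. Fix $k,t$, and let $n=2^k$. Define $A=A_k(t)$ by
$$A^p=\frac1n\sum_{t-n<i\leq t}d(z_{i-1},z_i)^p.$$
If $A=0$, then $\beta_k(t)=0$. Otherwise, \eqref{eq:gauge} shows that Lemma \ref{lem:drop} applies to the $n$ increments $z_{i-1}^{-1}z_i$. In case (R), its extra hypothesis holds because one of the increments has length $\gtrsim1$. Let $v,\lambda$ be as in that lemma, and let $X,\omega$ be as in Lemma \ref{lem:energy}. Then $|X|+\omega\lesssim\|v\|_1\lesssim1$.

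Put $X'=2\int_0^{1/2}v$. Then $|X'-X|\leq2\omega$ and $V_q(\int_0^\cdot(v-X'))\leq3\omega$. Moreover,
$$\delta_\lambda^{-1}(\hat z_{t,k}^{-1}z_t)=(-X')*_\infty\cE_\infty(v)+O(n^{1/p-1}).$$
By \eqref{eq:gauge} and Lemma \ref{lem:straight},
$$\beta_k(t)/A\lesssim(|X|+\omega)^{1-1/L}\omega^{1/L}+n^{(1/p-1)/r}.$$
Raise this to the power $2L$. Since $2L\geq p$ and $|X|+\omega\lesssim1$, the first term contributes $O((|X|+\omega)^{p-2}\omega^2)$. By \eqref{eq:energy}, there is $\eta=\eta(p,r)>0$ such that
\begin{equation}\label{eq:pointwise}
\beta_k(t)^{2L}\lesssim A_k(t)^{2L-p}B_k(t),\qquad B_k(t):=2^{-k\eta}A_k(t)^p+\sum_{j=1}^k2^{-j\eta}D_{k,j}(t).
\end{equation}
Here $D_{k,j}(t)=A^p(\|E_jv\|_p^p-|X|^p)\geq0$. In terms of $\mu_k(t):=2^{-k}\pi(z_{t-2^k}^{-1}z_t)$,
$$D_{k,j}(t)=2^{-j}\sum_{i=0}^{2^j-1}|\mu_{k-j}(t-i2^{k-j})|^p-|\mu_k(t)|^p,$$
and we use this formula also when $A=0$.

Let $e_k=\sum_t|\mu_k(t)|^p$, so that $e_k\leq e_0\lesssim S$. Then $\sum_tD_{k,j}(t)=e_{k-j}-e_k$, and telescoping gives $\sum_{k\geq j}\sum_tD_{k,j}(t)\leq je_0$. Also $\sum_tA_k(t)^p=S$ for every $k$. Hence $\sum_{k,t}B_k(t)\lesssim S$. Finally, \eqref{eq:pointwise} and H\"older's inequality yield
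$$\sum_{k=1}^m\sum_t\beta_k(t)^p\lesssim\sum_{k=1}^m\sum_t\big(A_k(t)^p\big)^{1-\frac p{2L}}B_k(t)^{\frac p{2L}}\lesssim(mS)^{1-\frac p{2L}}S^{\frac p{2L}}.\qedhere$$
\end{proof}

\begin{theorem}\label{thm:upper}
In cases (H) and (R), $M$ is Markov $p$-convex for $p\geq2\ell$. If $M$ is a net and $1<p\leq2\ell$, then $\Pi_p(B_M(R))\lesssim(\log R)^{\frac1p-\frac1{2\ell}}$ for $R\geq2$.
\end{theorem}

\begin{proof}
Let $z_i=f(Z_i)$. For fixed $t,k$, let $z_i'=f(\tilde Z_i(t-2^k))$. These two sequences have the same law and agree up to time $t-2^k$. So they have the same prediction $\hat z_{t,k+1}$, and the triangle inequality gives
$$2^{-kp}\,\E\,d(z_t,z_t')^p\lesssim\E\,\beta_{k+1}(t)^p.$$
By Proposition \ref{prop:beta}, the terms of \eqref{eq:def} with $k<m$ sum to $O(m^{\max(1-p/(2\ell),0)}\E S)$. For $p\geq2\ell$, let $m\to\infty$.

Suppose now that $M$ is a net and that $f$ takes values in $B_M(R)$. Nonzero distances are bounded below, so
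$$d(z_t,z_t')^p\leq(2R)^{p-1}d(z_t,z_t')\lesssim R^{p-1}\sum_{t-2^k<i\leq t}\big(d(z_{i-1},z_i)^p+d(z'_{i-1},z'_i)^p\big).$$
Thus scale $k$ contributes $O((R/2^k)^{p-1}\E S)$ to \eqref{eq:def}. Take $m=\lceil\log_2R\rceil$, and sum this bound over $k\geq m$.
\end{proof}

\begin{remark}\label{rem:deg}
If $\g_1=0$, then $v=0$ above, so $\beta_k(t)\lesssim2^{k(1/p-1)/r}A_k(t)$. Hence $G$ is Markov $p$-convex for every $p>1$. A chain that branches once shows that no space with at least two points is Markov $p$-convex for $p\leq1$. So in this case the range is $(1,\infty)$, and the second conjecture of \cite{Gar} has to exclude a trivial Carnot subgroup.
\end{remark}

\section{Lower Bound on Markov Convexity}
Fix $X,Y\in\g_1$ with $\ad_X^{\ell-1}Y\neq0$.

\subsection{Flipping One Sign}
\begin{lemma}\label{lem:flip}
There is $c>0$ with the following property. Let $J\subseteq[0,1]$ be an interval of length $1/2$, and let $\xi$ be a real step function with $\|\xi\|_1\leq2c$. Let $0<\alpha\leq c$, and suppose $\varepsilon_\lambda\leq c\alpha$. If $y^\pm=\cE_\lambda(X+(\xi\pm\alpha1_J)Y)$, then
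$$N\big((-y^-)*_\lambda y^+\big)\gtrsim\alpha^{1/\ell}.$$
\end{lemma}

\begin{proof}
The map $\Psi(u,h)=(-\cE_\infty(u-h))*_\infty\cE_\infty(u+h)$ is a continuous polynomial on $L^1\times L^1$, and $\Psi(u,0)=0$. By \eqref{eq:frame} and \eqref{eq:CS}, $\Psi(X,h)=2\int\tilde h+O(\|h\|_1^2)$. So on bounded sets,
$$\Psi(u,h)=2\int_0^1\tilde h+O\big(\|h\|_1(\|u-X\|_1+\|h\|_1)\big).$$
Take $u=X+\xi Y$ and $h=\alpha1_JY$. We get
$$(-y^-)*_\lambda y^+=2\alpha\int_Je^{(\tau-1)\ad_X}Y\,d\tau+O(c\alpha),$$
with implicit constant independent of $c\leq1$. The $\g_\ell$-component of the integral has norm at least $2^{-\ell}|\ad_X^{\ell-1}Y|/\ell!$. Choose $c$ small enough that this dominates the error.
\end{proof}

\subsection{The Random Path}
\begin{theorem}\label{thm:lower}
Let $M$ be a net, in case (H) or (R). For every $p>0$ and all large $R$,
$$\Pi_p(B_M(R))\gtrsim(\log R)^{\frac1p-\frac1{2\ell}}.$$
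\end{theorem}

\begin{proof}
Let $m$ be large. Put $T=2^m$ and $\alpha=c/\sqrt m$, with $c$ from Lemma \ref{lem:flip}. Attach independent uniform signs $\sigma_I$ to the half-open dyadic intervals $I\subset[0,T)$ of lengths $1,2,\dots,2^{m-1}$. Define
$$\xi(\tau)=\alpha\sum_{I\ni\tau}\sigma_I,\qquad\gamma_0=0,\qquad\gamma_{t+1}=\gamma_t\cdot\big(T(X+\xi(t)Y)\big)\quad(0\leq t<T).$$
Keep $\gamma_t$ constant for $t\leq0$ and for $t\geq T$. The process $Z_t=(t,(\sigma_I)_{\min I<t})$ is a Markov chain, and $Z_t$ determines $\gamma_t$. Set $f(Z_t)=\rho(\gamma_t)$.

For $0\leq t<T$, the step from $f(Z_t)$ to $f(Z_{t+1})$ has length $O(T(1+|\xi(t)|))$. All other steps have length zero. Since $|\xi|\leq c\sqrt m$, the map $f$ takes values in $B_M(O(\sqrt m\,4^m))$. Khintchine's inequality gives $\E|\xi(t)|^p\lesssim1$, so
\begin{equation}\label{eq:cost}
\sum_t\E\,d(f(Z_{t-1}),f(Z_t))^p\lesssim T^{p+1}.
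\end{equation}

Fix $1\leq k<m$ and $T/2\leq t\leq T$, and put $n=2^k$. Tildes will refer to the chain $\tilde Z(t-n)$. The window $[t-n,t)$ contains a dyadic interval $I$ of length $n/2$. The sign $\tilde\sigma_I$ is chosen after the branching time, so it is independent of all other signs of both chains. Let $\xi^0=\tilde\xi-\alpha\tilde\sigma_I1_I$. Then $\E|\xi^0(\tau)|\leq\alpha\sqrt m=c$. So with probability at least $1/2$, the mean of $|\xi^0|$ over the window is at most $2c$.

Condition on all signs except $\tilde\sigma_I$, and suppose that this event occurs. Let $\gamma^\pm$ be the two possible values of $\tilde\gamma_t$. The two corresponding paths agree up to time $t-n$. Rescale the window to $[0,1]$ and apply Lemma \ref{lem:flip} with $\lambda=nT$. This is allowed because $\varepsilon_\lambda\leq2^{-m}\leq c\alpha$ for large $m$. We obtain
$$N((\gamma^-)^{-1}\gamma^+)\gtrsim nT\alpha^{1/\ell}.$$
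The right side tends to infinity with $m$. So \eqref{eq:gauge} gives the same lower bound for $d(\rho\gamma^-,\rho\gamma^+)$. At least one of these two equally likely points is at least half that distance from $f(Z_t)$. Consequently,
$$2^{-kp}\,\E\,d\big(f(Z_t),f(\tilde Z_t(t-2^k))\big)^p\gtrsim T^pm^{-\frac p{2\ell}}.$$
Summing over $k$ and $t$ bounds the left side of \eqref{eq:def} below by a constant times $T^{p+1}m^{1-p/(2\ell)}$. Compare this with \eqref{eq:cost}, and choose $m\asymp\log R$ so that $f$ takes values in $B_M(R)$.
\end{proof}

\section{Distortion into Groups of Lower Step}
In this section, Carnot groups carry the Carnot--Carath\'eodory metric of a basis $X_1,X_2,\dots$ of the first layer, regarded as left invariant vector fields. We write $X_I=X_{i_1}\cdots X_{i_j}$ and $|I|=j$ for a word $I=(i_1,\dots,i_j)$. We also write $\nabla^jF=(X_IF)_{|I|=j}$.

\subsection{The Lower Bound}
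Let $\F$ be the free Carnot group of step $r$ on $X_1,\dots,X_r$, with Haar measure. Set
$$\Delta_{g,h}F(x)=F(xgh)-F(xg)-F(xh)+F(x).$$

\begin{lemma}\label{lem:square}
Fix $K\geq1$. Every compactly supported Lipschitz map $F$ from $\F$ to a Euclidean space satisfies
$$\sum_{k\geq0}4^{-k}\sup_{d(0,g),\,d(0,h)\leq K2^k}\|\Delta_{g,h}F\|_2^2\lesssim\|\nabla F\|_2^2.$$
\end{lemma}

\begin{proof}
We may assume that $F$ is scalar. Let $\mathcal L=-\sum X_i^2$ be the self-adjoint sub-Laplacian, so that $\|\mathcal L^{1/2}F\|_2=\|\nabla F\|_2$. Folland \cite[Section 4]{Fol} proved that $\|\nabla^2u\|_2\lesssim\|\mathcal Lu\|_2$ on the domain of $\mathcal L$.

The operators $R_gu(x)=u(xg)$ are unitary, and $\Delta_{g,h}=(R_g-1)(R_h-1)$. Integration along a geodesic gives $\|(R_g-1)u\|_2\leq d(0,g)\|\nabla u\|_2$. Let $d(0,g),d(0,h)\leq K2^k$, and let $\gamma$ be a unit speed geodesic from $0$ to $h$, with control $(a_i)$. Then
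$$\Delta_{g,h}u=\int_0^{d(0,h)}\sum_ia_i(\tau)R_{\gamma(\tau)}\big(R_{\gamma(\tau)^{-1}g\gamma(\tau)}-1\big)X_iu\,d\tau.$$
Hence $\|\Delta_{g,h}u\|_2\lesssim4^k\|\mathcal Lu\|_2$. Also $\|\Delta_{g,h}u\|_2\leq4\|u\|_2$. Split $F$ at the spectral value $4^{-k}$, and apply the first bound to the low part and the second to the high part. With $\nu_F$ the spectral measure of $F$, this gives
$$\|\Delta_{g,h}F\|_2^2\lesssim\int\min(1,16^k\mu^2)\,d\nu_F(\mu).$$
The lemma follows from $\sum_k4^{-k}\min(1,16^k\mu^2)\lesssim\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(1)]
Let $f:B_M(R)\to H$ have distortion $D$. After a dilation, we may assume $D^{-1}d(x,y)\leq d_H(f(x),f(y))\leq d(x,y)$.

\emph{Setup.} Let $W$ be the iterated group commutator $[b_1,[b_2,\dots,b_r]]$, written as a word of length $K$. It is identically trivial in $H$. In $\F$ we have $W(nX_1,\dots,nX_r)=n^r\zeta$, where $\zeta$ is the corresponding Lie bracket of the generators. Since $G$ has step $r$, there is a homomorphism $\theta:\F\to G$ with $0\neq\theta(\zeta)\in\g_r$. The map $\theta$ is Lipschitz.

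Choose $m\asymp\log R$ so that $\varphi=f\circ\rho\circ\theta$ is defined on the ball $B'\subset\F$ of radius $(K+2)2^m$ about $0$. Let $B$ be the concentric ball of radius $2^m$. We have $d_H(\varphi(x),\varphi(y))\lesssim d(x,y)+1$, and we may assume $\varphi(0)=0$. Replace each coordinate $u$ of $\pi\varphi$ by $\inf_{y\in B'}(u(y)+Cd(\cdot,y))$, with $C$ a large constant, and multiply by a cutoff. This gives an $O(1)$-Lipschitz map $F$, supported in the double of $B'$, with $F=\pi\varphi+O(1)$ on $B'$. Put
$$\alpha_k=2^{-k}|B|^{-1/2}\sup_{d(0,g),\,d(0,h)\leq K2^k}\|\Delta_{g,h}F\|_2,\qquad\kappa_k=2^{-k/3}+\sum_{j=0}^k2^{-j/3}\alpha_{k-j}.$$
Lemma \ref{lem:square} gives $\sum\alpha_k^2\lesssim1$, and hence $\sum\kappa_k^2\lesssim1$. Fix $k\in[m/2,m]$ with $\kappa_k\lesssim m^{-1/2}$, and put $n=2^k$.

\emph{One segment.} Let $L_i(y)=(F(y\cdot nX_i)-F(y))/n$, which is bounded. Suppose that the points $y\cdot jX_i$, $0\leq j\leq n$, lie in $B'$. Apply Lemma \ref{lem:drop} in $H$, with $A=1$ and $p=2$, to the increments of $\varphi$ along these points. For the resulting function $v$ we have $E_0v=L_i(y)+O(1/n)$. Put $h_j=2^{k-j}X_i$. On the dyadic interval $[a2^{1-j},(a+1)2^{1-j})$,
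$$|E_jv-E_{j-1}v|\lesssim2^{j-k}\big(|\Delta_{h_j,h_j}F(y\cdot2ah_j)|+1\big).$$
Lemma \ref{lem:straight} and \eqref{eq:var}, with $q=3/2$, now give
\begin{equation}\label{eq:segment}
\delta_n^{-1}\big(\varphi(y)^{-1}\varphi(y\cdot nX_i)\big)=L_i(y)+O(e_i(y)),
\end{equation}
where
$$e_i(y)=n^{-1/3}+\sum_{j=1}^k2^{-j/3}2^{j-k}\Big(2^{1-j}\sum_{0\leq a<2^{j-1}}|\Delta_{h_j,h_j}F(y\cdot2ah_j)|^2\Big)^{1/2}.$$
(If $H$ has no first layer, then $v=0$ and Lemma \ref{lem:drop} suffices.)

\emph{The commutator.} Let $g_0=0,g_1,\dots,g_K=n^r\zeta$ be the successive partial products of the word $W(nX_1,\dots,nX_r)$. Note that $L_i(xg_j)-L_i(x)=n^{-1}\Delta_{g_j,nX_i}F(x)$. By right invariance of Haar measure, the functions $e_i(xg_j)$ and $L_i(xg_j)-L_i(x)$ have root mean square $O(\kappa_k)$ over $x\in B$. There are boundedly many of them, so at some $x\in B$ they are all $O(m^{-1/2})$.

Apply \eqref{eq:segment} to each of the $K$ segments joining the points $xg_j$. For a segment traversed backwards, take the inverse. Multiplying the results, we get
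$$\delta_n^{-1}\big(\varphi(x)^{-1}\varphi(x\cdot n^r\zeta)\big)=W(L_1(x),\dots,L_r(x))+O(m^{-1/2})=O(m^{-1/2}).$$
Since $H$ has $s$ layers, $d_H(\varphi(x),\varphi(x\cdot n^r\zeta))\lesssim nm^{-1/(2s)}$. By \eqref{eq:gauge}, the points $\rho\theta(x)$ and $\rho\theta(x\cdot n^r\zeta)$ are at distance $\gtrsim n$ when $m$ is large. Therefore $D\gtrsim m^{1/(2s)}$.
\end{proof}

\subsection{Mapping Balls into Jet Groups}
Now let $G$ be Carnot of step $r>s$. By \eqref{eq:gauge}, its Riemannian and Carnot--Carath\'eodory metrics are biLipschitz equivalent on $M$. We use the latter. The target below is a version of the jet groups of Nicolussi Golo and Warhurst \cite{NW}.

Let $\mathcal P$ be the space of $\R^\nu$-valued polynomials on $G$ of homogeneous degree less than $s$. An element $P\in\mathcal P$ is determined by the values $X_IP(y)$, $|I|<s$, at any one point $y$. Every smooth $f:G\to\R^\nu$ has a unique Taylor polynomial $T_yf\in\mathcal P$ with the same derivatives of these orders at $y$ \cite[Chapter 1]{FS}. Repeated integration along a geodesic from $y$ to $x$ gives
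\begin{equation}\label{eq:taylor}
|X_I(f-T_yf)(x)|\lesssim d(x,y)^{s-|I|}\sup_{B(y,d(x,y))}|\nabla^sf|\qquad(|I|<s).
\end{equation}
By left invariance, homogeneity, and equivalence of norms on the space of scalar polynomials,
\begin{equation}\label{eq:poly}
|T_yf(x)|\lesssim\sum_{i<s}d(x,y)^i|\nabla^if(y)|.
\end{equation}
The constants in these two inequalities do not depend on $\nu$.

Let $x\mapsto\bar x$ be the quotient map onto $Q=G/(\g_{s+1}\oplus\dots\oplus\g_r)$. Elements of $\mathcal P$ are functions on $Q$. Define $H=\mathcal P\rtimes Q$ by
$$(P,\bar x)(P',\bar y)=(P+P'(\bar x^{-1}\,\cdot),\ \bar x\bar y).$$
The automorphisms $(P,\bar x)\mapsto(t^sP\circ\delta_{1/t},\delta_t\bar x)$ make $H$ a graded group of step $s$. Homogeneous polynomials of degree $j$ lie in layer $s-j$.

The group $H$ is Carnot. Indeed, take $0\neq X\in\g_1$ and write $\bar x=(\tau X)\bar x'$, with $\bar x'$ in a complementary graded subgroup. In these coordinates, bracketing with $X$ acts on $\mathcal P$ as $-\partial_\tau$. This maps the polynomials of degree $j+1$ onto those of degree $j$.

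Set $Jf(x)=(T_xf,\bar x)$. Then $Jf(x)^{-1}Jf(y)=((T_yf-T_xf)(x\,\cdot),\bar x^{-1}\bar y)$. The function $N(\bar x)+\max_{|I|<s}|X_IP(0)|^{1/(s-|I|)}$ on $H$ is continuous, homogeneous, and zero only at the identity. Hence
\begin{equation}\label{eq:jet}
d_H(Jf(x),Jf(y))\asymp N(\bar x^{-1}\bar y)+\max_{|I|<s}|X_I(f-T_yf)(x)|^{\frac1{s-|I|}}.
\end{equation}

\begin{lemma}\label{lem:bumps}
There is $\nu=\nu(G,s)$ such that for every $m\geq1$, some smooth $f:G\to\R^\nu$ satisfies $|\nabla^sf|\lesssim\sqrt m$ everywhere and
$$|f(x)-T_yf(x)|\gtrsim d(x,y)^s\qquad\text{whenever }4\leq d(x,y)<8\cdot2^m.$$
\end{lemma}

\begin{proof}
Fix a smooth function $\phi$ equal to $1$ on the closed unit ball and supported in the ball of radius $2$. For $0\leq k\leq m$, let $C_k$ be a maximal $2^k$-separated subset of $G$. We will choose unit vectors $e_{k,c}\in\R^{\nu_0}$ for $c\in C_k$, and set
$$\phi_{k,c}(x)=2^{ks}\phi(\delta_{2^{-k}}(c^{-1}x)),\qquad\psi_k=\sum_{c\in C_k}\phi_{k,c}\,e_{k,c}.$$
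For each $k$ the supports have bounded overlap. So for any choice of the vectors, $|\nabla^i\psi_k|\lesssim2^{k(s-i)}$ for $0\leq i\leq s+1$.

Let $a\geq1$ be an integer to be fixed later. The constants below do not depend on $a$ until it is fixed. Let $g_k$ be the sum of the $\psi_j$ with $k<j\leq m$ and $j\equiv k\pmod a$. Then $|\nabla^{s+1}g_k|\lesssim2^{-k-a}$. Proceeding from $k=m$ down to $k=0$, choose the vectors one at a time so that
\begin{itemize}
\item $e_{k,c}\perp X_Ig_k(c)$ for all $|I|=s$;
\item $e_{k,c}\perp e_{k,c'}$ whenever $0<d(c,c')\leq11\cdot2^k$.
\end{itemize}
Each vector is subject to boundedly many linear conditions, so some $\nu_0=\nu_0(G,s)$ suffices. The first condition and the bound on $\nabla^{s+1}g_k$ give
\begin{equation}\label{eq:orth}
|\langle X_Ig_k(x),e_{k,c}\rangle|\lesssim2^{-a}\qquad\text{for }|I|=s\text{ and }d(x,c)\leq17\cdot2^k.
\end{equation}
For $0\leq b<a$, let $f_b$ be the sum of the $\psi_k$ with $k\equiv b\pmod a$. Put $f=(f_0,\dots,f_{a-1})$.

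For $|I|=s$, \eqref{eq:orth} implies $|\langle X_Ig_k,X_I\psi_k\rangle|\lesssim1$. Thus $|X_I(g_k+\psi_k)|^2\leq|X_Ig_k|^2+O(1)$ pointwise. Iterating and summing over $b$ gives $|\nabla^sf|^2\lesssim m$.

Now let $4\cdot2^k\leq d(x,y)<8\cdot2^k$, and let $b\equiv k\pmod a$. Choose $c\in C_k$ with $d(c,x)\leq2^k$. We estimate the three contributions to $\langle(f_b-T_yf_b)(x),e_{k,c}\rangle$.
\begin{itemize}
\item The term $\psi_k$ contributes exactly $2^{ks}$. Indeed, $\phi_{k,c}(x)=2^{ks}$ and $\phi_{k,c}$ vanishes near $y$. Every other bump of this scale whose support contains $x$ or $y$ has direction orthogonal to $e_{k,c}$.
\item The coarser terms $g_k$ contribute $O(2^{ks-a})$. This follows from \eqref{eq:orth} and from \eqref{eq:taylor} applied to $\langle g_k,e_{k,c}\rangle$.
\item By \eqref{eq:poly}, the finer terms contribute $O\big(\sum_{j\leq k-a}2^j2^{k(s-1)}\big)=O(2^{ks-a})$.
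\end{itemize}
Fix $a$ so large that the total is at least $2^{ks}/2$, and put $\nu=a\nu_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(2)]
After a fixed dilation, we may assume that $M$ is $4$-separated. Take $m=\lceil\log_2R\rceil$, and let $f$ be given by Lemma \ref{lem:bumps}. By \eqref{eq:taylor} and \eqref{eq:jet}, the map $J(f/\sqrt m)$ is $O(1)$-Lipschitz. By the term of \eqref{eq:jet} with $I$ empty, it sends any two points $x,y\in B_M(R)$ to points at distance $\gtrsim m^{-1/(2s)}d(x,y)$. Its distortion on $B_M(R)$ is therefore $O((\log R)^{1/(2s)})$.
\end{proof}

\begin{thebibliography}{LNP}
\bibitem[Ass]{Ass} P. Assouad, \emph{Plongements lipschitziens dans $\R^n$}, Bull. Soc. Math. France 111 (1983).
\bibitem[ANT]{ANT} T. Austin, A. Naor, and R. Tessera, \emph{Sharp quantitative nonembeddability of the Heisenberg group into superreflexive Banach spaces}, Groups Geom. Dyn. 7 (2013).
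\bibitem[Bre]{Bre} E. Breuillard, \emph{Geometry of locally compact groups of polynomial growth and shape of large balls}, Groups Geom. Dyn. 8 (2014).
\bibitem[FO]{FO} K. F\"assler and T. Orponen, \emph{Dorronsoro's theorem in Heisenberg groups}, Bull. Lond. Math. Soc. 52 (2020).
\bibitem[Fol]{Fol} G. B. Folland, \emph{Subelliptic estimates and function spaces on nilpotent Lie groups}, Ark. Mat. 13 (1975).
\bibitem[FS]{FS} G. B. Folland and E. M. Stein, \emph{Hardy spaces on homogeneous groups}, Princeton University Press, 1982.
\bibitem[Gar]{Gar} C. Gartland, \emph{Estimates on the Markov convexity of Carnot groups and quantitative nonembeddability}, arXiv:1909.12399.
\bibitem[Gro]{Gro} M. Gromov, \emph{Groups of polynomial growth and expanding maps}, Publ. Math. IH\'ES 53 (1981).
\bibitem[Gui]{Gui} Y. Guivarc'h, \emph{Croissance polynomiale et p\'eriodes des fonctions harmoniques}, Bull. Soc. Math. France 101 (1973).
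\bibitem[LN]{LN} V. Lafforgue and A. Naor, \emph{Vertical versus horizontal Poincar\'e inequalities on the Heisenberg group}, Israel J. Math. 203 (2014).
\bibitem[LNP]{LNP} J. R. Lee, A. Naor, and Y. Peres, \emph{Trees and Markov convexity}, Geom. Funct. Anal. 18 (2009).
\bibitem[Li1]{Li1} S. Li, \emph{Coarse differentiation and quantitative nonembeddability for Carnot groups}, J. Funct. Anal. 266 (2014).
\bibitem[Li2]{Li2} S. Li, \emph{Markov convexity and nonembeddability of the Heisenberg group}, Ann. Inst. Fourier 66 (2016).
\bibitem[Li3]{Li3} S. Li, \emph{Stratified $\beta$-numbers and traveling salesman in Carnot groups}, arXiv:1902.03268.
\bibitem[Ly]{Ly} T. Lyons, \emph{Differential equations driven by rough signals (I): an extension of an inequality of L. C. Young}, Math. Res. Lett. 1 (1994).
\bibitem[MN]{MN} M. Mendel and A. Naor, \emph{Markov convexity and local rigidity of distorted metrics}, J. Eur. Math. Soc. 15 (2013).
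\bibitem[NW]{NW} S. Nicolussi Golo and B. Warhurst, \emph{Jet spaces on Carnot groups}, arXiv:2201.04534.
\bibitem[Rag]{Rag} M. S. Raghunathan, \emph{Discrete subgroups of Lie groups}, Springer, 1972.
\bibitem[Ry1]{Ry1} S.-Y. Ryoo, \emph{Embedding snowflakes of Carnot groups into bounded dimensional Euclidean spaces with optimal distortion}, Anal. PDE 15 (2022).
\bibitem[Ry2]{Ry2} S.-Y. Ryoo, \emph{Quantitative nonembeddability of groups of polynomial growth into uniformly convex spaces}, J. Funct. Anal. 291 (2026), 111491.
\bibitem[Str]{Str} R. S. Strichartz, \emph{The Campbell--Baker--Hausdorff--Dynkin formula and solutions of differential equations}, J. Funct. Anal. 72 (1987).
\bibitem[Tao]{Tao} T. Tao, \emph{Embedding the Heisenberg group into a bounded-dimensional Euclidean space with optimal distortion}, Rev. Mat. Iberoam. 37 (2021).
\bibitem[You]{You} L. C. Young, \emph{An inequality of the H\"older type, connected with Stieltjes integration}, Acta Math. 67 (1936).
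\end{thebibliography}

\end{document}
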